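\documentclass[a4paper,12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,times}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\bx{\mathbf{x}}
\def\eps{\varepsilon}
\def\mle{\hat\theta_n}

\begin{document}

\title{A short proof of the validity of the formal Edgeworth expansion for posterior densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Kolassa and Kuffner that the formal Edgeworth series approximates a standardized posterior density uniformly, with error $O(n^{-k/2})$. The proof treats every $k$ at once, uses no Fourier inversion, and computes no cumulants. The orders of the posterior cumulants come from a count of degrees in the heat equation, and the same count identifies the Edgeworth polynomial with the polynomial produced by Laplace's method. The expansion of the distribution function follows by integration. Counterexamples show that the smoothness we assume cannot be lowered by a derivative, and that the tail condition cannot be omitted.
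\end{abstract}

\section{Introduction}

The formal Edgeworth series corrects the normal approximation to a density by Hermite polynomials, with coefficients built from the cumulants of that density. The series is called valid when truncating it produces an error of the order that the omitted terms suggest. \citet{KK} studied this question for the posterior distribution of a scalar parameter, centered at its exact mean and scaled by its exact standard deviation. Their main theorem asserts that the terms of order larger than $n^{-k/2}$ approximate the density with uniform error $O(n^{-k/2})$.

The obstacle is the size of the cumulants. The standardized cumulant of order $j$ must be $O(n^{-(j-2)/2})$, although it is a polynomial in moments which do not all tend to zero. Kolassa and Kuffner approximate the moments by Laplace's method and check the cancellation separately for $j=3,4,5$, remarking that they have no general method for it. They then pass to the density by Fourier inversion, treating low and high frequencies separately.

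Here one observation replaces both the cancellations and the inversion. Taylor's theorem writes the logarithm of the ratio of the posterior density to the normal density as a series whose term of order $n^{-r/2}$ is a polynomial of degree at most $r+2$. To obtain the cumulant generating function, one exponentiates this series, runs the heat equation for unit time, and takes the logarithm. These three operations together preserve the bound $r+2$ on the degrees, which is exactly the required statement about cumulants. Since the heat flow is invertible on polynomials, the Laplace and Edgeworth approximations then agree.

We prove the conclusion of their theorem for every $k$, in a stronger norm, and the bounds on the cumulants are derived along the way. One qualification is needed: the statement in \citet{KK} is not true word for word. It contains two misprints, and it needs more smoothness and more control of the tails than it lists. Section~\ref{sec:main} contains the corrected statement and its whole proof. Section~\ref{sec:comparison} accounts for each change, and Section~\ref{sec:examples} gives the counterexamples. All references to \citet{KK} are to the arXiv text of October 2017.

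\section{Background}

\subsection{Posterior Expansions}

Expansions of posterior distributions about the maximum likelihood estimate are classical; rigorous accounts include \citet{Johnson} and \citet{KTK}. \citet{Weng} used Stein's identity to obtain a Hermite series with the same centering. More recently, \citet{WN} gave posterior cumulant and Edgeworth--Cornish--Fisher expansions for smooth functions of the parameter, and \citet{Katsevich} expanded the logarithm of a Laplace integral in growing dimension. Our aim is a short and complete proof, and we claim no priority for the form of the expansions. Like \citet{KK}, we regard the data as fixed, so that all error bounds are deterministic.

\subsection{Formal Edgeworth Expansions}

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $h_j=(-1)^j\phi^{(j)}/\phi$ be the Hermite polynomials. Fix an integer $k\geq1$. For a variable with mean zero, variance one and cumulants $\kappa_j$, put
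\[
K(t)=\sum_{j=3}^{k+1}\kappa_jt^j/j!.
\]
Expand $e^{K(t)}$, keep the terms whose products $\prod_m\kappa_{j_m}$ satisfy $\sum_m(j_m-2)<k$, and replace each $t^j$ by $h_j(z)$. This gives a polynomial $Q$ of degree at most $3(k-1)$. The formal Edgeworth approximation is
\begin{equation}\label{edgeworth}
e_{k,n}=\phi Q=\phi\{1+\kappa_3h_3/6+\kappa_4h_4/24+\kappa_3^2h_6/72+\cdots\}.
\end{equation}

The replacement of $t^j$ by $h_j$ is a backward heat flow. Let $D$ denote differentiation, and define on polynomials
\[
T_s=\exp(sD^2/2)=\sum_{m\geq0}(s/2)^mD^{2m}/m!,\qquad T=T_1.
\]
The sum is finite, $T_s$ preserves degrees, and $T_{-1}$ is the inverse of $T$. The formula for normal moments gives $TP(t)=\int P(t+z)\phi(z)\,dz$. Completing the square, we get
\begin{equation}\label{gauss}
\int e^{tz}\phi(z)P(z)\,dz=e^{t^2/2}\,TP(t)
\end{equation}
for real $t$, and by analyticity for complex $t$. Integration by parts in \eqref{gauss} gives $Th_j(t)=t^j$. Thus $TQ$ is the truncation of $e^K$ described above.

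\section{Main results}\label{sec:main}

Let $L_n(\theta)$ be the likelihood of the data $\bx$, for $\theta\in\Theta\subset\mathbb R$, and let $\ell_n=\log L_n$. Let $\mle$ be a global maximizer of $L_n$, and let $\pi$ be a prior density, possibly improper. Write
\[
\rho_n(\theta)=\frac{\pi(\theta)L_n(\theta)}{\pi(\mle)L_n(\mle)},
\]
with $\rho_n=0$ outside $\Theta$. We assume that there are positive constants $\eta,c_0,C_0$ such that the following hold for all $n\geq n_0$ and all $\bx$ in a set $\mathcal A$.
\begin{enumerate}
\item The function $\rho_n$ is measurable, and $I_n=[\mle-\eta,\mle+\eta]\subset\Theta$.\label{a1}
\item On $I_n$, the function $\ell_n$ has $k+2$ derivatives and $\log\pi$ has $k$ derivatives, with\label{a2}
\[
\ell_n''/n\leq-c_0,\qquad |\ell_n^{(j)}|/n\leq C_0\ \ (2\leq j\leq k+2),\qquad |(\log\pi)^{(j)}|\leq C_0\ \ (1\leq j\leq k).
\]
\item Outside $I_n$,\label{a3}
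\[
\sup_{\theta\notin I_n}\rho_n(\theta)\leq C_0n^{-k/2},\qquad
\int_{\theta\notin I_n}|\theta-\mle|^{k+1}\rho_n(\theta)\,d\theta\leq C_0n^{-k-1}.
\]
\end{enumerate}
The posterior is then proper and has $k+1$ moments. Let $\theta_0$ and $\sigma$ be its mean and standard deviation. Let $p_n$ and $\kappa_j$ be the posterior density and cumulants of $\vartheta_n=(\theta-\theta_0)/\sigma$.

Throughout, $\eps=n^{-1/2}$ and $n$ is large. The positive constants $c,C$, which change from line to line, and the constants implied by $O(\cdot)$ depend only on $k,\eta,c_0,C_0$. Errors are measured in the norm
\[
\|g\|=\sup_z|g(z)|+\int(1+|z|)^{k+1}|g(z)|\,dz.
\]

\subsection{The Order of Posterior Cumulants}

Call a formal series $V=\sum_{r\geq1}\lambda^rv_r(z)$ \emph{regular} if each $v_r$ is a polynomial of degree at most $r+2$ with bounded coefficients. The coefficients may depend on $n$ and $\bx$. For any formal series $F=\sum_{r\geq0}\lambda^rF_r$, write
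\[
[F]=\sum_{r<k}\eps^rF_r
\]
for its truncation, evaluated at $\lambda=\eps$. If $V$ is regular, then $[e^V]-1$ is a polynomial of degree at most $3(k-1)$ whose coefficients are $O(\eps)$. Moreover, for complex $z$,
\begin{equation}\label{exp}
[V](z)=O(1),\qquad e^{[V](z)}=[e^V](z)+O(\xi^k),\qquad\text{if }\ \xi:=\eps(1+|z|)^3\leq1.
\end{equation}
Indeed, $|\eps^rv_r(z)|\leq C\xi^r$ because $r+2\leq3r$. Hence $e^{[V]}-[e^V]$ is majorized by the terms of degree at least $k$ in the power series of $\exp\{C(\xi+\cdots+\xi^{k-1})\}$, and these sum to at most $\xi^ke^{C(k-1)}$.

The first lemma contains all of the cancellation. The operator $T_s$ acts on a series term by term.

\begin{lemma}\label{lem:degree}
If $W=\sum_{r\geq1}\lambda^rw_r$ is regular, then $Te^W=e^U$ for a regular series $U$.
\end{lemma}

\begin{proof}
The series $F=T_se^W$ has constant term $1$, so it has a formal logarithm $\sum_{r\geq1}\lambda^ru_r(s,z)$. Each $u_r$ is a polynomial in $s$ and $z$. Its coefficients are fixed polynomials in those of $w_1,\ldots,w_r$, and so are bounded. With primes denoting $z$-derivatives, the heat equation $\partial_sF=F''/2$ becomes
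\begin{equation}\label{flow}
\partial_su_r=\frac12u_r''+\frac12\sum_{i=1}^{r-1}u_i'u_{r-i}',\qquad u_r(0,z)=w_r(z).
\end{equation}
Suppose inductively that $u_i$ has degree at most $i+2$ in $z$ for all $i<r$. Each product in \eqref{flow} then has degree at most $(i+1)+(r-i+1)=r+2$. If $u_r$ had degree $d>r+2$ in $z$, the right side would contain no term in $z^d$. The coefficient of $z^d$ in $u_r$ would then be constant in $s$, and it vanishes at $s=0$, a contradiction. Now set $s=1$.
\end{proof}

The second lemma is Laplace's method.

\begin{lemma}\label{lem:laplace}
Under Assumptions \ref{a1}--\ref{a3}, there is a regular $W$ with $\|p_n-\phi[e^W]\|=O(\eps^k)$.
\end{lemma}

\begin{proof}
Put $\hat\sigma=\{-\ell_n''(\mle)\}^{-1/2}$, which is of exact order $\eps$. Let $q(y)=\phi(0)\rho_n(\mle+\hat\sigma y)$ and $J=\{y:|y|\leq\eta/\hat\sigma\}$. Assumption~\ref{a3} gives $\|q1_{J^c}\|=O(\eps^k)$, the integral in the norm being $O(\hat\sigma^{-k-2}n^{-k-1})$. For $y\in J$, since $\ell_n'(\mle)=0$, Assumption~\ref{a2} and Taylor's theorem give $q(y)\leq Ce^{-cy^2}$ and
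\[
q(y)=\phi(y)\exp\Big\{\sum_{r=1}^{k-1}\eps^ra_r(y)+O\big(\eps^k(1+|y|)^{k+2}\big)\Big\},
\]
where
\[
\eps^ra_r(y)=\ell_n^{(r+2)}(\mle)\frac{(\hat\sigma y)^{r+2}}{(r+2)!}+(\log\pi)^{(r)}(\mle)\frac{(\hat\sigma y)^r}{r!}.
\]
Each $a_r$ has degree at most $r+2$ and bounded coefficients.

We first prove the assertion with $p_n$ replaced by any function
\begin{equation}\label{family}
g(z)=A\,q(\alpha+\beta z),\qquad A=1+O(\eps),\quad\alpha=O(\eps),\quad\beta=1+O(\eps).
\end{equation}
Write $y=\alpha+\beta z$. Then $A\phi(y)=\phi(z)e^{\eps b(z)}$ for a quadratic $b$ with bounded coefficients. Take $w_r(z)=a_r(y)$ for $r<k$ and $w_r=0$ otherwise, and add $b$ to $w_1$. The series $W=\sum\lambda^rw_r$ is regular, and for $y\in J$
\[
g(z)=\phi(z)\exp\{[W](z)+O(\xi^k)\},\qquad\xi=\eps(1+|z|)^3.
\]
(When $k=1$, the term $\eps b$ is part of the remainder.) It follows that
\[
\big|g(z)1_J(y)-\phi(z)[e^W](z)\big|\leq C\xi^ke^{-cz^2}\qquad\text{for all real }z.
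\]
For $\xi\leq1$ this is \eqref{exp}, since then $|z|\leq\eps^{-1/3}$ and so $y\in J$. For $\xi>1$ it holds because each term on the left is at most $Ce^{-cz^2}$ in absolute value. Adding the contribution of $J^c$ gives $\|g-\phi[e^W]\|=O(\eps^k)$.

It remains to see that $p_n$ has the form \eqref{family}. The case $g=q$ shows that $\|q-\phi\|=O(\eps)$. Hence the integrals of $1$, $y$ and $y^2$ against $q$ are $1$, $0$ and $1$, up to $O(\eps)$. So $N=\int q$ is $1+O(\eps)$, and the posterior density $q/N$ of $(\theta-\mle)/\hat\sigma$ has mean $\alpha=O(\eps)$ and standard deviation $\beta=1+O(\eps)$. Finally, $p_n(z)=(\beta/N)\,q(\alpha+\beta z)$.
\end{proof}

From now on, $W$ is the series of Lemma~\ref{lem:laplace} and $U$ is the corresponding series of Lemma~\ref{lem:degree}. Thus $T[e^W]=[e^U]$.

\begin{lemma}\label{lem:cumulants}
Under Assumptions \ref{a1}--\ref{a3}, every coefficient of $K-[U]$ is $O(\eps^k)$. In particular,
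\[
\kappa_j=O(n^{-(j-2)/2}),\qquad3\leq j\leq k+1.
\]
\end{lemma}

\begin{proof}
Let $M(t)=\exp\{t^2/2+[U](t)\}$. By \eqref{gauss} and \eqref{exp}, uniformly for complex $|t|\leq1$,
\[
\int e^{tz}\phi(z)[e^W](z)\,dz=e^{t^2/2}[e^U](t)=M(t)+O(\eps^k).
\]
Cauchy's inequalities allow us to differentiate this at $t=0$. With Lemma~\ref{lem:laplace}, we obtain
\[
\int z^jp_n(z)\,dz=M^{(j)}(0)+O(\eps^k),\qquad0\leq j\leq k+1.
\]
The derivatives of $\log M$ at $0$, through order $k+1$, are smooth functions of $M(0),\ldots,M^{(k+1)}(0)$ on the region $M(0)>0$. The same functions convert moments into cumulants. Here their arguments are bounded and $M(0)=1+O(\eps)$. Therefore the coefficients of $t^2/2+K$ and $t^2/2+[U]$ agree up to $O(\eps^k)$ through degree $k+1$, and neither polynomial has higher degree. Since $U$ is regular, $t^j$ occurs in $[U]$ only in terms carrying a factor $\eps^r$ with $r\geq j-2$. This gives the bound on $\kappa_j$.
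\end{proof}

\begin{remark}
For $W=\lambda az^3/6+\lambda^2bz^4/24$, the coefficient of $\lambda^2$ in $e^W$ has degree six. Equation \eqref{flow} shows at once that the coefficient of $\lambda^2$ in $U$ has degree at most four, with quartic term $(b+3a^2)z^4/24$. This is the cancellation behind $\kappa_4=O(1/n)$.
\end{remark}

\subsection{Validity of Edgeworth expansion for the posterior density}

\begin{theorem}\label{thm:main}
Let $k\geq1$, and let Assumptions \ref{a1}--\ref{a3} hold. Let $e_{k,n}$ be the approximation \eqref{edgeworth}, formed from the exact posterior cumulants of $\vartheta_n$. Then, uniformly in $\bx\in\mathcal A$,
\[
\sup_z|p_n(z)-e_{k,n}(z)|+\int(1+|z|)^{k+1}|p_n(z)-e_{k,n}(z)|\,dz=O(n^{-k/2}).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cumulants}, the series
\[
V=\sum_{r=1}^{k-1}\lambda^r\eps^{-r}\kappa_{r+2}\,t^{r+2}/(r+2)!
\]
is regular. It satisfies $[V]=K$, and $[e^V]=TQ$ by the definition of $Q$. Apply \eqref{exp}, then Lemma~\ref{lem:cumulants}, then \eqref{exp} again. Uniformly for $|t|\leq1$,
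\[
TQ=e^K+O(\eps^k)=e^{[U]}+O(\eps^k)=T[e^W]+O(\eps^k).
\]
So the coefficients of $T(Q-[e^W])$ are $O(\eps^k)$. This polynomial has degree at most $3(k-1)$, and applying $T_{-1}$ shows that the coefficients of $Q-[e^W]$ are also $O(\eps^k)$. Hence $\|\phi Q-\phi[e^W]\|=O(\eps^k)$, and Lemma~\ref{lem:laplace} completes the proof.
\end{proof}

\begin{remark}
The bound depends on the data only through the constants in the assumptions. If these constants can be chosen locally uniformly in $\bx$, a finite cover gives uniformity on compact subsets of the sample space, as in \citet{KK}.
\end{remark}

\subsection{Validity of Edgeworth expansion for the posterior distribution function}

\begin{theorem}\label{thm:cdf}
Under Assumptions \ref{a1}--\ref{a3}, the posterior distribution function of $\vartheta_n$ differs from
\[
E_{k,n}(z)=\int_{-\infty}^ze_{k,n}=\Phi(z)-\phi(z)\{\kappa_3h_2(z)/6+\kappa_4h_3(z)/24+\kappa_3^2h_5(z)/72+\cdots\}
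\]
by $O(n^{-k/2})$, uniformly in $z$ and in $\bx\in\mathcal A$.
\end{theorem}

\begin{proof}
The difference is at most $\int|p_n-e_{k,n}|$. The displayed form follows from $(\phi h_{j-1})'=-\phi h_j$.
\end{proof}

\section{Relationship to Existing Results}\label{sec:comparison}

Theorem~\ref{thm:main} corresponds to Theorem 1 of \citet{KK}. The case $k=3$ of Theorem~\ref{thm:cdf} gives the rate in their Theorem 2. The case $k=4$ of Lemma~\ref{lem:cumulants}, which uses six derivatives of the loglikelihood, gives the conclusion of their Lemma 1. We do not need their standing assumption of a Bernstein--von Mises theorem. The other differences between the statements are as follows.

First, there are two misprints. Their theorem standardizes by $n^{1/2}(\theta-\theta_0)/\sigma$, which has variance $n$; the factor $n^{1/2}$ must be removed, as it is in their lemma. The sign of $\kappa_3^2h_6/72$ must also be positive, as the expansion of $e^K$ shows.

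Second, their theorem lists $k$ derivatives of the loglikelihood, and smoothness of the prior appears only in their lemma. Section~\ref{sec:smooth} shows that the conclusion can fail with $k+1$ derivatives of the loglikelihood, and with $k-1$ derivatives of the log prior. The numbers $k+2$ and $k$ in Assumption~\ref{a2} are therefore the least possible.

Third, they assume that the posterior density is bounded, and the proof of their lemma uses an exponentially small bound for the contribution of $I_n^c$ to the moments. Assumption~\ref{a3} makes these two requirements explicit, with polynomial rates only. Section~\ref{sec:tail} shows that its moment bound cannot be omitted. Its supremum bound is used only for the supremum in the norm and, given the other hypotheses, is necessary for the conclusion. Indeed, at points corresponding to $\theta\notin I_n$, the function $e_{k,n}$ is exponentially small while $p_n=\phi(0)\rho_n(\theta)\{1+O(\eps)\}$.

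Assumption~\ref{a3} holds in the usual setting. Suppose that $\mle$ is bounded and $\pi(\mle)$ is bounded away from zero. Suppose also that $\pi$ is bounded with $k+1$ finite moments, and that $\ell_n\leq\ell_n(\mle)-n\delta$ outside $I_n$ for some $\delta>0$, which is the separation condition of their lemma. Then $\rho_n\leq Ce^{-n\delta}\pi$ outside $I_n$. For an unbounded or improper prior, the same argument applies with $\pi L_m$ and $L_n/L_m$ in place of $\pi$ and $L_n$, for a fixed $m$.

The ingredients of the proof have earlier sources. Lemma~\ref{lem:laplace} is the classical argument, as in \citet{Johnson} and \citet{KTK}. Recentering such an expansion at the posterior mean is carried out to order $n^{-3/2}$ in \citet[\S4]{KK}, starting from the series of \citet{Weng}. The content of Lemma~\ref{lem:degree} is a form of the principle that cumulants are sums over connected partitions; see \citet{LS}, \citet{JM} and \citet[Ch.~3]{McCullagh}. Equation \eqref{flow} is the transformation of \citet{Hopf} and \citet{Cole}, and its use to generate connected terms order by order goes back to \citet{Polchinski} and \citet{BK}. A formal heat equation also organizes the option pricing expansion in \citet{BG26}. Identifying a valid expansion with the formal one by comparing moments is the strategy of \citet{BG78} for sampling distributions. What we add is the use of \eqref{flow} to settle the posterior cumulants and the posterior density together. None of these works is needed to check the proof.

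\section{Examples}\label{sec:examples}

\subsection{The binomial model}

Consider the model used for illustration by \citet{Weng} and \citet{KK}: a binomial count $x$ with a beta prior, which may be unbounded. Let $\mle=x/n\in[\tau,1-\tau]$ for a fixed $\tau>0$, and take $\eta=\tau/2$. Assumptions \ref{a1} and \ref{a2} hold for every $k$. Put $R=L_n/L_n(\mle)$. Since $\ell_n''\leq-n$ on $(0,1)$, we have $R\leq e^{-n\eta^2/2}$ outside $I_n$. Also $R^{1/(n\tau)}\leq C\theta(1-\theta)$, so $\pi R^{1/(n\tau)}$ is bounded. Therefore $\rho_n\leq Ce^{-n\eta^2/2}$ outside $I_n$, with $C$ depending on $\tau$ and the prior. Both theorems thus hold at every order, uniformly in these $x$. There is no uniform bound on the relative error, because $p_n$ has bounded support while $e_{k,n}$ has finitely many zeros.

\subsection{The number of derivatives}\label{sec:smooth}

Let all observations equal zero, and take either of the following models.
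\begin{itemize}
\item[(a)] The observations are $N(\theta,1)$, and $\pi(\theta)\propto\exp(-|\theta|^\nu)$ with $\nu=k-1/2$.
\item[(b)] The observations have density proportional to $\exp\{-(x-\theta)^2/2-|x-\theta|^\nu\}$ with $\nu=k+3/2$, and the prior is flat.
\end{itemize}
Both satisfy the hypotheses listed in Theorem 1 of \citet{KK}. In (a) the log prior has $k-1$ continuous derivatives, and in (b) the loglikelihood has $k+1$.

In both cases $y=n^{1/2}\theta$ has posterior density proportional to $\exp(-y^2/2-\gamma|y|^\nu)$, where $\gamma=n^{-k/2+1/4}$. Its mean is zero and its standard deviation is $\beta=1+O(\gamma)$. Hence, for some $A=1+O(\gamma)$ and uniformly on $[-1,1]$,
\[
p_n(z)/\phi(z)=A+(1-\beta^2)z^2/2-\gamma|z|^\nu+O(\gamma^2).
\]
Since $\nu$ is not an integer, $|z|^\nu$ lies at a positive uniform distance on $[-1,1]$ from the polynomials of degree at most $3k$. The ratio $e_{k,n}/\phi$ is such a polynomial. So $\sup|p_n-e_{k,n}|\geq cn^{-k/2+1/4}$ for large $n$.

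\subsection{The tail condition}\label{sec:tail}

Let $G_0=1$, and for $n\geq1$ let
\[
G_n(\theta)=\begin{cases}e^{-n\theta^2},&|\theta|\leq1,\\ e^{-n}\min\{1,\exp(e^{n/2}-|\theta|)\},&|\theta|>1.\end{cases}
\]
Each ratio $G_i/G_{i-1}$ is bounded. We can therefore define a model on $\{0,1,2,\ldots\}$ by giving each $i\geq1$ the probability $c_iG_i(\theta)/G_{i-1}(\theta)\leq2^{-i-1}$, for small $c_i>0$, and giving the remaining probability to $0$. For the data $x_i=i$, we have $L_n\propto G_n$. Take a standard Cauchy prior.

Assumptions \ref{a1} and \ref{a2} hold for every $k$ with $\eta=1/2$, and so does the separation condition. For each $n$ the posterior is symmetric and bounded, with moments of all orders. The region $|\theta|>1$ contributes amounts of exact order
\[
n^{1/2}e^{-n},\qquad n^{3/2}e^{-n/2},\qquad n^{5/2}e^{n/2}
\]
to the posterior moments of $n^{1/2}\theta$ of orders $0$, $2$ and $4$. Consequently $p_n\to\phi$, while $\kappa_3=0$ and $\kappa_4\to\infty$. Then $e_{3,n}(0)=\phi(0)(1+\kappa_4/8)\to\infty$. Thus smoothness, separation, boundedness and asymptotic normality together do not make the expansion valid without a bound on the tail moments.

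\end{document}
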